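\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\Proof}{\noindent\underline{\bf Proof}. }
\newcommand{\QED}{\hfill$\blacksquare$\medskip\par}

\title{\bf An elementary proof of the semiclassical expansions for the magnetic response of an electron gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
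\maketitle

\begin{abstract}
Take a gas of independent spinless electrons, confined by a potential and placed in a magnetic field at temperature $T>0$. Combescure and Robert obtained $\hbar$-expansions of its magnetization and susceptibility in three regimes of temperature, with oscillations due to periodic orbits when $T$ is of order $\hbar$. We derive all three from one short-time WKB formula. The proof is self-contained and uses no resolvent parametrix, pseudodifferential composition theorem or coherent states. It also extends their high-temperature expansion from $T\ge\hbar^{2/3-\varepsilon}$ to $T\ge\hbar^{1-\varepsilon}$ for every chemical potential, with a smaller remainder.
\end{abstract}

\section{Introduction}

The orbital magnetism of a confined electron gas has two components. One varies slowly with the parameters and goes back to Landau \cite{la}. The other appears at low temperature, oscillates rapidly, and is governed by the classical periodic orbits through Gutzwiller's trace formula \cite{gu}. The physics is reviewed in \cite{ruj}.

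Combescure and Robert \cite{cr} made this picture rigorous in any dimension. Their main result has three parts, according to the size of the inverse temperature $\beta$.
\begin{description}
\item[\quad --] For $\beta\le\hbar^{\varepsilon-2/3}$, the thermodynamic potential and its derivatives in the field have complete expansions (\cite[Theorem 2.2]{cr}). The proof follows the dependence on $\beta$ through the resolvent parametrix of the Helffer--Robert calculus \cite{hr,ro}.
\item[\quad --] For $\beta$ of order $1/\hbar$, the smeared magnetization and susceptibility are the sum of a mean part and of periodic orbit terms (\cite[Propositions 3.4, 3.6 and Theorem 3.7]{cr}). The proof rests on the propagation of coherent states and the complex stationary phase computation of \cite{crr}. The susceptibility needs a further argument.
\item[\quad --] In between, the first expansion persists if the chemical potential is non-critical (\cite[Theorem 4.1]{cr}).
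\end{description}

Our purpose is to prove all of this directly, quoting neither a semiclassical functional calculus nor a trace formula. Three observations make the proof short.

First, only the potential has to be expanded. An interpolation inequality then allows one to differentiate in the field, so no observable is ever inserted in an asymptotic computation. Second, the functional calculus for a fixed function $g$ follows by testing the identity $g(\lambda)=g(E)+(\lambda-E)g_E(\lambda)$ on an eigenfunction of energy $E$. Third, for short times a change of variables turns the phase of the trace of the propagator into exactly $-tH_0$, where $H_0$ is the classical energy at zero field. Uniformity in the temperature then comes from Taylor's formula.

Much of the material has antecedents. Conjugation by plane waves is Kirkwood's method \cite{ki}. Proposition \ref{fc} is a case of the theorem of \cite{hr}, usually proved today by the Helffer--Sj\"ostrand formula \cite{ds}; see \cite{ku} for $\hbar$-dependent functions. The content of Lemma \ref{coef}, and the counting of weights used there, can be found in \cite{cdv2}. Lemma \ref{wkb} is the classical WKB construction \cite{ro,ds}, used at critical energies in \cite{bpu}. The change of variables is an application of Moser's homotopy method \cite{mo}. Zielinski \cite{zi} had already reached energy scales $\hbar^{1-\varepsilon}$ near critical levels, by repeated integrations by parts. Finally, cutting a long time into short ones goes back to the path integral derivation in \cite{gu}. The closest rigorous treatments are those of Colin de Verdi\`ere \cite{cdv1} and, for the discretized action and its signature, Robbin and Salamon \cite{rs}.

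The paper is arranged as follows.
\begin{itemize}
\item Section 2 treats a fixed temperature and computes the Landau term.
\item Section 3 proves the expansion for $\beta\le\hbar^{\varepsilon-1}$, together with that of the mean part for $\beta=O(1/\hbar)$.
\item Section 4 computes the oscillating part and compares our statements with those of \cite{cr}.
\end{itemize}

\section{The Landau term at fixed temperature}

We begin with the setting of \cite{cr}. Write $z=(q,p)\in\R^{2n}$, $0<\hbar\le1$, $h=2\pi\hbar$, and
\[
H_\kappa(z)=\tfrac12|v|^2+V(q),\qquad v=p-\kappa a(q),
\]
where $V$ and $a$ are smooth and satisfy
\begin{description}
\item[(H.1)] $V\ge1$ and $|\partial^\alpha V|\le C_\alpha V$;
\item[(H.2)] $|\partial^\alpha a|\le C_\alpha V^{1/2}$;
\item[(H.3)] $V\ge c_0(1+|q|^2)^{s/2}$ for some $s,c_0>0$.
\end{description}
We put $\|B\|^2=\sum_{j<k}(\partial_ka_j-\partial_ja_k)^2$. All estimates are uniform for $|\kappa|\le\kappa_0$, and the index $\kappa$ is often omitted.

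The operator $\Hh_\kappa=\frac12(-i\hbar\nabla-\kappa a)^2+V$ is essentially self-adjoint on $C_0^\infty$ \cite{ls}. Since $|a|^2\le CV$, we have as quadratic forms
\[
C^{-1}\Hh_0\le\Hh_\kappa\le C\Hh_0,\qquad
\Hh_0\ge c\hbar^2\big(-\Delta+(1+|q|^2)^{s/2}\big).
\]
By Neumann bracketing on unit cubes, the eigenvalues of the last operator grow at least like a positive power of their index. Hence $\Hh$ has an orthonormal basis of eigenfunctions $\varphi_j$, with eigenvalues $E_j\ge1$, and for some integer $K$
\begin{equation}\label{count}
\sum_jE_j^{-K}\le C\hbar^{-2K}.
\end{equation}
We call a function $g(\lambda)$ \emph{negligible} if it is $O(\hbar^\infty)\lambda^{-K}$ on $[1,\infty)$. Then $\Tr g(\Hh)=O(\hbar^\infty)$. We denote by $\cS$ the space of smooth functions on $[0,\infty)$ which decrease rapidly with all their derivatives.

Fix $\mu>0$ and $\beta_0>0$. For $\beta\ge\beta_0$, the thermodynamic potential, magnetization and susceptibility are defined by
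\[
F(\lambda)=-\frac1\beta\log\big(1+e^{-\beta(\lambda-\mu)}\big),\quad
\Omega=\Tr F(\Hh_\kappa),\quad M=\partial_\kappa\Omega,\quad\chi=\partial_\kappa^2\Omega .
\]
The first proposition disposes of the derivatives in $\kappa$ once and for all.

\begin{proposition}\label{diff}
(i) For $g\in\cS$, $\Tr g(\Hh_\kappa)$ is smooth in $\kappa$, with derivative $\Tr\big(g'(\Hh_\kappa)\partial_\kappa\Hh_\kappa\big)$. Its $m$-th derivative is bounded by $\hbar^{-2K}$ times a seminorm of $g$.

(ii) Let $g$ depend on $\hbar$, each seminorm being bounded by a power of $1/\hbar$. Suppose that $\Tr g(\Hh_\kappa)-P_N(\kappa)=O(\hbar^{l_N})$ with $l_N\to\infty$, and that $\partial_\kappa^mP_N=O(\hbar^{-C_m})$ with $C_m$ independent of $N$. Then, given $m$ and $l$, we have $\partial_\kappa^m(\Tr g(\Hh_\kappa)-P_N)=O(\hbar^l)$ for $N$ large.
\end{proposition}

\Proof (i) We have $Z:=\Hh_\kappa^{-1}=\Hh_0^{-1/2}W_\kappa^{-1}\Hh_0^{-1/2}$, where $W_\kappa\ge C^{-1}$ is a quadratic polynomial in $\kappa$ with uniformly bounded operator coefficients. By \eqref{count} and H\"older's inequality for Schatten norms, $Z^K$ is smooth in trace norm, with derivatives $O(\hbar^{-2K})$. The function $u(r)=r^{-K}g(1/r)$ extends from $(0,1]$ to an element of $C_0^\infty(\R)$, and
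\[
g(\Hh_\kappa)=\frac1{2\pi}\int\hat u(t)\,Z^Ke^{itZ}\,dt,\qquad
\|\partial_\kappa^me^{itZ}\|\le C_m(1+|t|)^m,
\]
the bound coming from Duhamel's formula. This proves smoothness and the estimate. The first derivative follows from cyclicity of the trace and $\partial_\kappa Z=-Z(\partial_\kappa\Hh)Z$.

(ii) Apply to $u=\Tr g(\Hh_\kappa)-P_N$ the Landau--Kolmogorov inequality on $[-\kappa_0,\kappa_0]$,
\[
\|u^{(m)}\|_\infty\le C\big(\|u\|_\infty+\|u\|_\infty^{1/2}\|u^{(2m)}\|_\infty^{1/2}\big),
\]
and bound $u^{(2m)}$ by (i). \QED

Let $\Op(b)$ be the operator with kernel $h^{-n}\int e^{i(q-q')\cdot p/\hbar}b(q,p)\,dp$. Its Hilbert--Schmidt norm is $h^{-n/2}\|b\|_{L^2}$, and for $b$ in the Schwartz class its trace is $h^{-n}\int b\,dz$. Differentiating the kernel gives the exact identity $\Hh\Op(b)=\Op(\cH b)$, where
\[
\cH=H+\hbar L_1+\hbar^2L_2,\qquad
L_1=-i\big(v\cdot\nabla_q+\tfrac12\dv_qv\big),\qquad L_2=-\tfrac12\Delta_q .
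\]
Define finite sums $T_jg=\sum_kd_{jk}(z)\,g^{(k)}(H)$ by $T_{-1}g=0$, $T_0g=g(H)$ and, for $j\ge1$,
\begin{equation}\label{rec}
d_{j0}=0,\qquad\sum_{k\ge1}k\,d_{jk}\,g^{(k-1)}(H)=L_1T_{j-1}g+L_2T_{j-2}g .
\end{equation}
The sum on the left equals $T_j(\lambda g)-H\,T_jg$. Therefore $g^\sharp=\sum_{j<N}\hbar^jT_jg$ satisfies
\begin{equation}\label{alg}
1^\sharp=1,\qquad\cH g^\sharp=(\lambda g)^\sharp+\hbar^Nr(g),
\end{equation}
where $r(g)=(L_1+\hbar L_2)T_{N-1}g+L_2T_{N-2}g$.

Give weight $1$ to $v$ and its $q$-derivatives, and weight $2$ to the derivatives of $V$ of order at least one. By induction:
\begin{itemize}
\item[$(*)$] $d_{jk}$ is a polynomial in these quantities, and each of its monomials has weight $2k-j$ and contains $j$ differentiations in all.
\end{itemize}
Let $S^m$ be the class of functions of $z$ which are $O(H^m)$ with all their derivatives. By (H.1--2), $H\in S^1$ and $d_{jk}\in S^{k-j/2}$. So if $g$ \emph{has order} $m$, meaning $|g^{(k)}(\lambda)|\le C_k\lambda^{m-k}$ on $[1,\infty)$, then $T_jg\in S^{m-j/2}$ and $r(g)\in S^{m+1-N/2}$. By (H.2--3), $H$ grows at least like a positive power of $|z|$, so $S^{-m}\subset L^2$ for large $m$.

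\begin{proposition}\label{fc}
For $N$ large, uniformly for $g$ in a bounded subset of $\cS$,
\[
\|g(\Hh)-\Op(g^\sharp)\|_{\rm tr}=O(\hbar^{N-n/2-2K}).
\]
Consequently $\Tr g(\Hh)\sim h^{-n}\sum_{j\ge0}\hbar^jI_j(g)$, where $I_j(g)=\int T_jg\,dz$.
\end{proposition}

\Proof Let $\Hh\varphi=E\varphi$ with $\|\varphi\|=1$, and write $g(\lambda)=g(E)+(\lambda-E)g_E(\lambda)$. For fixed $E$, $g_E$ has order $-1$. It has order $0$ uniformly in $E$, because
\[
g_E^{(k)}(\lambda)=\int_0^1t^kg^{(k+1)}\big(t\lambda+(1-t)E\big)\,dt
\]
is bounded by $\lambda^{-k}\sup_{y\ge0}|y^kg^{(k+1)}(y)|$. By \eqref{alg},
\[
g^\sharp-g(E)=(\cH-E)g_E^\sharp-\hbar^Nr(g_E).
\]
Take $u$ with $\hat u\in C_0^\infty$. If $b\in S^{-1}$, then $\Op(b)u$ and $\Op(\cH b)u$ are Schwartz functions, so $\langle\varphi,\Op(\cH b)u\rangle=E\langle\varphi,\Op(b)u\rangle$. We use this once to remove the first term on the right, and $K$ times on the second:
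\[
\big\langle\varphi,(\Op(g^\sharp)-g(\Hh))u\big\rangle
=-\hbar^NE^{-K}\big\langle\varphi,\Op(\cH^Kr(g_E))u\big\rangle .
\]
The function $\cH^Kr(g_E)$ is bounded in $S^{K+1-N/2}\subset L^2$, uniformly in $E$. Hence $A=\Op(g^\sharp)-g(\Hh)$ satisfies $\|A^*\varphi_j\|\le C\hbar^{N-n/2}E_j^{-K}$. We conclude by $\|A\|_{\rm tr}\le\sum_j\|A^*\varphi_j\|$ and \eqref{count}. \QED

Taking $g=F$ expands $\Omega$ at fixed temperature. The coefficients have the following form.

\begin{lemma}\label{coef}
$I_j=0$ for odd $j$. In general
\[
I_j(g)=\sum_{k\le3j/2}\int e_{jk}(q,\kappa)\,g^{(k)}(H_0)\,dz,
\]
where the $e_{jk}$ are universal polynomials in the derivatives of $V$ and $\kappa a$. In particular
\begin{equation}\label{I2}
I_0(g)=\int g(H_0)\,dz,\qquad
I_2(g)=-\frac1{24}\int\big(\kappa^2\|B\|^2+\Delta V\big)g''(H_0)\,dz .
\end{equation}
In these integrals $H_0$ may be replaced by $H_\kappa$.
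\end{lemma}

\Proof For real $g$ the trace is real, while $T_jg$ takes values in $i^j\R$. So the odd terms vanish.

Next take $(q,v)$ as variables, and remove the undifferentiated factors $v_i$ by integrating $v_ig^{(k)}(H)=\partial_{v_i}g^{(k-1)}(H)$ by parts. Monomials of odd degree in $v$ give zero. Otherwise each pair of factors removed lowers $k$ by one, which preserves $(*)$. At most $j$ factors remain, each of weight at most $2$. Thus $2k-j\le2j$.

To compute $I_2$, put $A=\partial v/\partial q$, $\delta=\tr A$ and $Y=v\cdot\nabla_qH$, where $\nabla_qH=\nabla V+A^Tv$. From \eqref{rec}, $T_1g=-\frac i2(Yg''+\delta g')$ and
\begin{align*}
T_2g={}&-\tfrac18Y^2g^{(4)}-\tfrac16\big(v\cdot\nabla_qY+\tfrac32\delta Y+|\nabla_qH|^2\big)g'''\\
&-\tfrac14\big(v\cdot\nabla_q\delta+\tfrac12\delta^2+\Delta_qH\big)g''.
\end{align*}
Integrating by parts first in $q$ and then in $v$, we find
\begin{align*}
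I_2(g)&=\int\Big[\tfrac1{24}Y^2g^{(4)}+\big(\tfrac16\delta Y+\tfrac1{12}|\nabla_qH|^2\big)g'''+\tfrac18\delta^2g''\Big]dz\\
&=\frac1{24}\int\Big[|\nabla V|^2g'''-\big(\tr AA^T-\tr A^2\big)g''\Big]dq\,dv .
\end{align*}
Here $\tr AA^T-\tr A^2=\kappa^2\|B\|^2$. One more integration by parts in $q$ gives \eqref{I2}. \QED

\section{The regime of temperature $T\ge\hbar^{1-\varepsilon}$ and the mean response}

From now on $\sigma=\beta\hbar\le\sigma_1$, with $\sigma_1\ge1$ fixed. Let $\rho$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\rho_\tau(t)=\rho(t/\tau)$ and
\[
k_\tau(\lambda)=h^{-1}\int\rho_\tau(t)e^{-it\lambda/\hbar}\,dt,\qquad
\Omega_\tau=\Tr\,(F*k_\tau)(\Hh_\kappa).
\]
By Proposition \ref{diff}(i), $M_\tau=\partial_\kappa\Omega_\tau$ and $\chi_\tau=\partial_\kappa^2\Omega_\tau$ are the smeared magnetization and susceptibility of \cite{cr}. The Fourier transform of $\cosh^{-2}$ gives
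\[
F''(\lambda)=-h^{-1}\int\frac{\pi t/\sigma}{\sinh(\pi t/\sigma)}\,e^{-it(\lambda-\mu)/\hbar}\,dt .
\]
For $\tau>\tau_0>0$, the function $\rho_\tau-\rho_{\tau_0}$ vanishes near $0$, so we may divide by $t^2$:
\begin{equation}\label{psi}
\begin{gathered}
(F*k_\tau-F*k_{\tau_0})(\lambda)=\frac\hbar{2\pi}\int\psi(t)e^{-it(\lambda-\mu)/\hbar}\,dt,\\
\psi(t)=\frac{\pi\,(\rho_\tau-\rho_{\tau_0})(t)}{\sigma t\sinh(\pi t/\sigma)} .
\end{gathered}
\end{equation}
This also holds for $\tau=\infty$, with $\rho_\infty=1$ and $F*k_\infty=F$. In that case, if $\sigma\le\hbar^\varepsilon$, then $\psi$ and its derivatives are $O(\hbar^\infty)$ in $L^1$, and \eqref{psi} is negligible. Hence
\begin{equation}\label{same}
\Omega=\Omega_{\tau_0}+O(\hbar^\infty)\qquad\hbox{for }\beta\le\hbar^{\varepsilon-1}.
\end{equation}
It is therefore enough to study $U(t)=e^{-it\Hh/\hbar}$ for short times.

Fix $\theta\in C_0^\infty(\R)$ equal to $1$ near $\mu$, and an open ball $\cB$, centred at $0$, which contains the sets $H_\kappa^{-1}(\supp\theta)$. Let $\phi^t$ be the flow of $H$. We recall the short-time Hamilton--Jacobi theory. For $t_0$ small, the problem
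\[
\partial_tS+H(q,\partial_qS)=0,\qquad S(0,q,p)=q\cdot p
\]
has a solution on $[-t_0,t_0]\times3\cB$, smooth in $(t,z,\kappa)$, and
\begin{equation}\label{gen}
\phi^t(\partial_pS,p)=(q,\partial_qS).
\end{equation}
Every trajectory starting in $\cB$ is described by \eqref{gen}. Integrating along it, we have
\begin{equation}\label{act}
S=p\cdot\partial_pS+\int_0^t(p_s\cdot\dot q_s-H)\,ds,\qquad
\partial_\kappa S=-\int_0^t\partial_\kappa H\,ds .
\end{equation}
Write $S=q\cdot p-t\cE(t,z)$. Then $\cE$ is smooth and $\cE(0,\cdot)=H$. We shall decrease $t_0$ when necessary, independently of $N$.

\begin{lemma}\label{wkb}
There are smooth functions $b_j(t,z,\kappa)$, supported in $z\in\cB$, such that $b=\sum_{j<N}\hbar^jb_j$ satisfies, for $|t|\le t_0$ and $N$ large,
\[
\big\|U(t)\theta(\Hh)-\Op(e^{-it\cE/\hbar}b)\big\|_{\rm tr}=O(\hbar^{N-C}),
\]
with $C$ independent of $N$. Moreover $b_0=\theta(H(\partial_pS,p))\,(\det\partial_q\partial_pS)^{1/2}$.
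\end{lemma}

\Proof Put $w=\partial_qS-\kappa a$ and $\mathcal D=\partial_t+w\cdot\nabla_q+\frac12\dv_qw$. Then
\[
(-i\hbar\partial_t+\Hh)(e^{iS/\hbar}b)=e^{iS/\hbar}\big(-i\hbar\mathcal Db-\tfrac12\hbar^2\Delta_qb\big).
\]
Solve $\mathcal Db_j=\frac i2\Delta_qb_{j-1}$, $b_j|_{t=0}=T_j\theta$ along the trajectories, starting from $b_{-1}=0$. The solutions vanish unless $H(\partial_pS,p)\in\supp\theta$, and Liouville's formula gives $b_0$. The right-hand side above reduces to $-\frac12\hbar^{N+1}e^{iS/\hbar}\Delta_qb_{N-1}$.

The operator $R=\Op(e^{-it\cE/\hbar}\Delta_qb_{N-1})$ has trace norm $O(\hbar^{-3n})$. Indeed $(1+|q|^2-\Delta)^{-n}$ is Hilbert--Schmidt, and $(1+|q|^2-\Delta)^nR$ has Hilbert--Schmidt norm $O(\hbar^{-2n-n/2})$. Duhamel's formula finishes the proof, since Proposition \ref{fc} controls the error at $t=0$. \QED

The next lemma is the main step. It needs no assumption on the critical points of $H$.

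\begin{lemma}\label{moser}
For $|t|\le t_0$,
\[
\Tr\big(U(t)\theta(\Hh_\kappa)\big)=h^{-n}\int e^{-itH_0(z)/\hbar}c(t,z,\kappa,\hbar)\,dz+O(\hbar^{N-C}),
\]
where $c$ is smooth, polynomial in $\hbar$, and supported where $H_0(z)$ is within $O(t_0)$ of $\supp\theta$.
\end{lemma}

\Proof Gradients are taken in $z$. Put $u=-t\nabla\cE$ and $\zeta=(q,\partial_qS)$. Since $\zeta-z$ is linear in $u$, Taylor's formula gives
\[
H(\zeta)=H(z)+A_1\cdot u,\qquad(\nabla H)(\zeta)=\nabla H(z)+A_2u,
\]
with $A_1,A_2$ smooth in $(t,z,\kappa)$. The Hamilton--Jacobi equation reads $\partial_t(t\cE)=H(\zeta)$, and its gradient is
\[
\partial_tu=-(D_z\zeta)^T\big(\nabla H(z)+A_2u\big),\qquad u|_{t=0}=0 .
\]
For fixed $z$ this is a linear differential equation, whose source is a smooth matrix applied to $\nabla H(z)$. Hence
\[
\nabla\cE=Q\,\nabla H(z)
\]
for a smooth matrix $Q$. At $t=0$ we have $Q=1$, so $Q$ is invertible for small $t$.

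It follows that $\cE-H=\int_0^1\big(H(\zeta(rt,z))-H(z)\big)dr=Y\cdot\nabla H(z)$ with $Y$ smooth. Differentiating in $t$,
\[
\partial_t\cE=\partial_tY\cdot\nabla H=X\cdot\nabla\cE,\qquad X=(Q^{-1})^T\partial_tY .
\]
The flow $\Psi_t$ of the time-dependent vector field $-X$ therefore satisfies
\[
\cE(t,\Psi_t(z))=H_\kappa(z).
\]
For small $t$ it is a diffeomorphism of $2\cB$ onto a set containing $\cB$. In the trace $h^{-n}\int e^{-it\cE/\hbar}b\,dz$ given by Lemma \ref{wkb}, change variables by $\Psi_t$. Then replace $p$ by $p+\kappa a(q)$, which turns $H_\kappa$ into $H_0$. \QED

The critical values of $H_\kappa$ are those of $V$, so the following condition does not depend on $\kappa$:
\begin{description}
\item[(H.4)] $\mu$ is not a critical value of $H_\kappa$.
\end{description}

\begin{theorem}\label{smooth}
Assume (H.1--3). Let $\varepsilon,\kappa_0>0$ and let $N,m\ge0$ be integers. Uniformly for $|\kappa|\le\kappa_0$ and $\beta_0\le\beta\le\hbar^{\varepsilon-1}$,
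\begin{equation}\label{exp}
\partial_\kappa^m\Omega=h^{-n}\sum_{j=0}^N\hbar^j\,\partial_\kappa^mI_j(F)+O\big(\hbar^{N+1-n}\beta^N\big).
\end{equation}
If (H.4) also holds, the coefficients are bounded uniformly in $\beta$ and the remainder is $O(\hbar^{N+1-n})$. In that case, for $\tau_0$ small enough, the same expansion holds for $\partial_\kappa^m\Omega_{\tau_0}$ in the whole range $\beta_0\le\beta\le\sigma_1/\hbar$.
\end{theorem}

\Proof Take $2\tau_0\le t_0$ and write $k=k_{\tau_0}$. Let $G$ be the product of $F$ by a fixed smooth function equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. Uniformly in $\beta\ge\beta_0$, $(1-\theta)F$ is bounded in $\cS$, $G$ is bounded in $L^1\cap L^\infty$, and $G^{(j)}=O(\beta^{j-1})$ for $j\ge1$. We claim that
\begin{equation}\label{split}
\Omega_{\tau_0}=\Tr\big((1-\theta)F\big)(\Hh)+\Tr\big(\theta\,(G*k)\big)(\Hh)+O(\hbar^\infty).
\end{equation}
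Indeed $(F*k)(\lambda)=\int F(\lambda-\hbar y)\tilde\rho(y)\,dy$, where $\tilde\rho$ is a fixed Schwartz function with integral $1$ and vanishing higher moments. Let $\lambda\ge1$ lie in $\supp(1-\theta)$. Where $|\hbar y|\le|\lambda-\mu|/2$, all derivatives of $F$ are $O(\lambda^{-K})$ uniformly in $\beta$, and we apply Taylor's formula. The other $y$ contribute $O((\hbar/\lambda)^\infty)$, since $F$ grows at most linearly. So $(1-\theta)(F*k-F)$ is negligible. The function $\theta\,((F-G)*k)$ is negligible too, because it involves only $|\hbar y|\ge2$. This proves \eqref{split}.

Proposition \ref{fc} expands the first term of \eqref{split}, uniformly in $\beta$. The second equals
\[
h^{-1}\iint G(\lambda)\,\rho_{\tau_0}(t)\,e^{it\lambda/\hbar}\Tr\big(U(t)\theta(\Hh)\big)\,dt\,d\lambda .
\]
Insert Lemma \ref{moser}, taken to a high order, and put $\lambda=H_0(z)+\hbar y$. Up to any prescribed power of $\hbar$ we obtain $h^{-n}J$, where
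\[
J=\iint G\big(H_0(z)+\hbar y\big)\,\tilde c(y,z,\kappa,\hbar)\,dy\,dz,\qquad
\tilde c=\frac1{2\pi}\int e^{ity}\rho_{\tau_0}(t)\,c\,dt .
\]
The function $\tilde c$ is smooth, Schwartz in $y$, compactly supported in $z$, and independent of $\beta$. Regarding $\hbar\in[0,1]$ and $\beta$ as independent variables, we thus have
\begin{equation}\label{J}
\partial_\hbar^j\partial_\kappa^mJ=O\big(\beta^{\max(j-1,0)}\big).
\end{equation}
Under (H.4), choose $\supp\theta$ and $t_0$ so small that $\nabla H_0\ne0$ on the support of $\tilde c$. Integration by parts along $\nabla H_0/|\nabla H_0|^2$ then removes all derivatives from $G$, and \eqref{J} improves to $O(1)$.

Taylor's formula at $\hbar=0$ now expands $\Omega_{\tau_0}$ with the stated remainders, and by \eqref{same} it also expands $\Omega$. To identify the coefficients, fix $\beta$, let $\hbar\to0$, and compare with Proposition \ref{fc}: they are the $I_j(F)$. This proves the case $m=0$. It also shows that $\partial_\kappa^mI_j(F)$ obeys the bound \eqref{J}, and is $O(1)$ under (H.4).

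For $m\ge1$, apply Proposition \ref{diff}(ii) to a sufficiently long expansion. The bounds just obtained let us absorb the terms with $j>N$ into the remainder. \QED

We call $\overline M=\partial_\kappa\Omega_{\tau_0}$ and $\overline\chi=\partial_\kappa^2\Omega_{\tau_0}$ the mean parts of the response.

\begin{corollary}[Landau diamagnetism]\label{landau}
Assume (H.1--4). Let $\mathcal L$ be the integral of $\|B\|^2$ over $\{H_0=\mu\}$ for the Liouville measure $d\Sigma/|\nabla H_0|$. For $\beta_0\le\beta\le\sigma_1/\hbar$,
\[
\overline M=\frac{h^{2-n}}{48\pi^2}\big(\kappa\mathcal L+O(\beta^{-2})\big),\qquad
\overline\chi=\frac{h^{2-n}}{48\pi^2}\big(\mathcal L+O(\beta^{-2})\big).
\]
The same holds for $M$ and $\chi$ when $\beta\le\hbar^{\varepsilon-1}$. For $\sigma$ in a compact subset of $(0,\infty)$, $\overline M$ and $\overline\chi$ have complete expansions in powers of $\hbar$, with coefficients depending on $\sigma$ and $\kappa$.
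\end{corollary}

\Proof Let $\omega(y)=1/(4\cosh^2(y/2))$, an even probability density. We have $F(\lambda)=\int\min(\lambda-\mu-y/\beta,0)\,\omega(y)\,dy$. So for $e=\partial_\kappa^me_{jk}$,
\[
\int e\,F^{(k)}(H_0)\,dz=(-\partial_\mu)^k\int A(\mu+y/\beta)\,\omega(y)\,dy,
\]
where $A(\lambda)=\int e\,\min(H_0-\lambda,0)\,dz$. The function $A$ has polynomial growth and is smooth near $\mu$. Its part away from $\mu$ contributes $O(\beta^{-\infty})$, and Taylor's formula expands the rest in powers of $\beta^{-2}=\hbar^2/\sigma^2$. In particular $\int\|B\|^2F''(H_0)\,dz=-\mathcal L+O(\beta^{-2})$. Now use Theorem \ref{smooth} and Lemma \ref{coef}. \QED

\section{A ``trace formula'' for the thermodynamic potential}

Fix $\tau>2\tau_0$ and put $\Omega_{osc}=\Omega_\tau-\Omega_{\tau_0}$. Then
\[
M_\tau=\overline M+M_{osc},\qquad\chi_\tau=\overline\chi+\chi_{osc},
\]
with $M_{osc}=\partial_\kappa\Omega_{osc}$ and $\chi_{osc}=\partial_\kappa^2\Omega_{osc}$. Periodic orbits $\gamma$ are counted with their repetitions: the period is $T_\gamma=r_\gamma T_\gamma^*$, where $T_\gamma^*>0$ is the primitive period and $r_\gamma$ is a nonzero integer. Let $P_\gamma$ be the linearized Poincar\'e map. We assume
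\begin{description}
\item[(H.5)] $\det(1-P_\gamma)\ne0$ for every periodic orbit on $\{H_0=\mu\}$ with $|T_\gamma|\le2\tau$.
\end{description}
By compactness and the implicit function theorem, these orbits form a finite set $\Gamma$. For small $\kappa$ they continue smoothly to nondegenerate orbits on $\{H_\kappa=\mu\}$, and the continuations include all orbits with $|T_\gamma|\le2\tau$. We keep the same notation for them and put
\begin{gather*}
S_\gamma=\oint_\gamma p\cdot dq,\qquad m_\gamma=\int_0^{T_\gamma^*}\partial_\kappa H_\kappa(q_t,p_t)\,dt,\\
A_\gamma=\frac{(\rho_\tau-\rho_{\tau_0})(T_\gamma)}{2\sigma\sinh(\pi T_\gamma/\sigma)\,|\det(1-P_\gamma)|^{1/2}} .
\end{gather*}
The Maslov index $\nu_\gamma$ is taken in its generating function form (compare \cite{rs}): it is half the signature of the Hessian of the discretized action \eqref{Phi} below.

\begin{theorem}\label{osc}
Assume (H.1--5) and let $\kappa_0$ be small. Uniformly for $|\kappa|\le\kappa_0$ and $0<\sigma\le\sigma_1$,
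\begin{equation}\label{Oosc}
\Omega_{osc}\sim\hbar\sum_{\gamma\in\Gamma}e^{i(S_\gamma/\hbar+\pi\nu_\gamma/2)}
\Big(\frac{A_\gamma}{r_\gamma}+\sum_{k\ge1}\hbar^ka_{\gamma,k}\Big).
\end{equation}
This expansion may be differentiated any number of times in $\kappa$. In particular
\begin{align*}
M_{osc}&\sim\sum_{\gamma\in\Gamma}e^{i(S_\gamma/\hbar+\pi\nu_\gamma/2)}
\Big(-im_\gamma A_\gamma+\sum_{k\ge1}\hbar^ka^M_{\gamma,k}\Big),\\
\chi_{osc}&\sim\frac1\hbar\sum_{\gamma\in\Gamma}e^{i(S_\gamma/\hbar+\pi\nu_\gamma/2)}
\Big(-r_\gamma m_\gamma^2A_\gamma+\sum_{k\ge1}\hbar^ka^\chi_{\gamma,k}\Big).
\end{align*}
All coefficients are smooth in $\kappa$, with bounds uniform in $\sigma$.
\end{theorem}

\Proof The function $\psi$ of \eqref{psi} is supported in $\tau_0\le|t|\le2\tau$, and is bounded in $C_0^\infty$ for $0<\sigma\le\sigma_1$. Fix an integer $L\ge2$ with $2\tau/L<t_0$. The product of \eqref{psi} by $1-\theta(\lambda)^L$ is negligible, so
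\[
\Omega_{osc}=\frac\hbar{2\pi}\int\psi(t)e^{it\mu/\hbar}\Tr\Big[\big(U(t/L)\theta(\Hh)\big)^L\Big]dt+O(\hbar^\infty).
\]
Apply Lemma \ref{wkb} to each factor, and compute the trace from the kernels. With $z_j=(q_j,p_j)$ and $j$ taken modulo $L$, we get, up to $O(\hbar^{N-C})$,
\begin{equation}\label{int}
\Omega_{osc}=\frac\hbar{2\pi}\,h^{-nL}\int e^{i\Phi/\hbar}\,\psi(t)\prod_jb(t/L,q_{j+1},p_j)\;dt\,dz_0\cdots dz_{L-1},
\end{equation}
where
\begin{equation}\label{Phi}
\Phi=t\mu+\sum_j\big(S(t/L,q_{j+1},p_j)-q_j\cdot p_j\big).
\end{equation}
The phase is real and the amplitude has compact support.

\medskip\noindent\emph{Critical points.} With $S$ evaluated at $(t/L,q_{j+1},p_j)$, the gradient of $\Phi$ consists of
\begin{gather*}
\Theta_j:=(\partial_{p_j}\Phi,\partial_{q_{j+1}}\Phi)=(\partial_pS-q_j,\ \partial_qS-p_{j+1}),\\
\partial_t\Phi=\mu-\frac1L\sum_jH(q_{j+1},\partial_qS).
\end{gather*}
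By \eqref{gen}, it vanishes exactly when $z_{j+1}=\phi^{t/L}(z_j)$ for all $j$ and $H(z_0)=\mu$. Each $\gamma$ therefore gives one critical circle, on which $t=T_\gamma$ and $z_0$ runs once around the orbit. We parametrize it by the time $s\in\R/T_\gamma^*\mathbb Z$, so that its tangent vector is $e=(0,\dot z_0,\dots,\dot z_{L-1})$. By \eqref{act}, the critical value is $S_\gamma$, and
\begin{equation}\label{dS}
\partial_\kappa S_\gamma=\partial_\kappa\Phi=-r_\gamma m_\gamma .
\end{equation}

\noindent\emph{The Hessian.} Complete $e$ to a basis $(e,f_1,\dots,f_{2nL})$ of determinant $\pm1$, and let $D=\det\Phi''(f_i,f_k)$. We claim that
\begin{equation}\label{det}
|D|=|\det(1-P_\gamma)|\,\prod_jb_0(t/L,q_{j+1},p_j)^2 .
\end{equation}
Let $\xi,\xi'$ be any linear forms taking the values $\pm1$ on $e$. Since $\Phi''e=0$, writing the matrix in this basis shows that $|D|$ is the absolute determinant of
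\begin{equation}\label{border}
(x,\alpha)\longmapsto\big(\Phi''x+\alpha\xi',\ \xi(x)\big),\qquad
x=(\delta t,\delta z_0,\dots,\delta z_{L-1}),\quad\alpha\in\R .
\end{equation}
Let $\eta_j$ be the differential of $z_{j+1}-\phi^{t/L}(z_j)$. This map and $\Theta_j$ vanish together, so
\[
d\Theta_j=\Lambda_j\eta_j,\qquad
\Lambda_j=\frac{\partial\Theta_j}{\partial z_{j+1}}=\begin{pmatrix}S_{pq}&0\\S_{qq}&-1\end{pmatrix},\qquad
|\det\Lambda_j|=b_0^2 .
\]
Likewise, $d(\partial_t\Phi)$ equals $-dH(\delta z_0)$ plus a linear combination of components of the $\eta_j$.

Put $X=\dot z_0$. Choose $Y=(Y_q,Y_p)$ with $dH(Y)=1$ at $z_0$, and a complement $W$ of $X$ in $\ker dH$. Write $\delta z_0=x_1X+w+x_2Y$ with $w\in W$, and take $\xi(x)=x_1$. Let $\xi'$ have components $\Lambda_{L-1}Y$ in the rows of $\Theta_{L-1}$, and zero elsewhere. Differentiating $p_0=\partial_qS(t/L,q_0,p_{L-1})$ along the circle gives
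\[
\xi'(e)=\dot p_0\cdot Y_q-\dot q_0\cdot Y_p=-dH(Y)=-1,
\]
as required.

Now factor the $\Lambda_j$ out of \eqref{border}. Use the rows $\eta_0,\dots,\eta_{L-2}$ to eliminate $\delta z_1,\dots,\delta z_{L-1}$; the pivots are identity matrices. After subtracting a combination of the other rows from that of $\partial_t\Phi$, there remains
\[
(\delta t,\delta z_0,\alpha)\longmapsto
\big(-x_2+c\,\alpha,\ \ (1-D_z\phi^{T_\gamma})\delta z_0-\delta t\,X+\alpha Y,\ \ x_1\big),
\]
for some constant $c$. The map $D_z\phi^{T_\gamma}$ fixes $X$, preserves $dH$, and induces $P_\gamma$ on $W\simeq\ker dH/\R X$. So the $Y$-component of the middle entry is $\alpha$, and the system is block triangular in the order $\alpha,x_2,x_1,w,\delta t$. Its diagonal blocks are $1,-1,1,1-P_\gamma,-1$. This proves \eqref{det}.

\medskip\noindent\emph{Conclusion.} By \eqref{det} and (H.5), $\Phi''$ is nondegenerate transversally to each circle. Its rank is $2nL$, so its signature is an even integer $2\nu_\gamma$, constant along the circle and in $\kappa$. Apply the ordinary stationary phase theorem \cite[Section 7.7]{ho} in the $2nL$ transversal variables, with $s$ and $\kappa$ as parameters. Each circle contributes to \eqref{int} a complete expansion in powers of $\hbar$, uniform for $\psi$ bounded in $C_0^\infty$, with coefficients smooth in $\kappa$. The factor $h^{nL}$ from stationary phase cancels $h^{-nL}$, and the leading term is
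\[
\frac\hbar{2\pi}\,e^{i(S_\gamma/\hbar+\pi\nu_\gamma/2)}\,\psi(T_\gamma)\int_0^{T_\gamma^*}|D|^{-1/2}\prod_jb_0\;ds
=\hbar\,e^{i(S_\gamma/\hbar+\pi\nu_\gamma/2)}\,\frac{A_\gamma}{r_\gamma}.
\]
This is \eqref{Oosc}. The $m$-th derivatives in $\kappa$ of its partial sums are $O(\hbar^{1-m})$, so Proposition \ref{diff}(ii) allows us to differentiate it. The leading terms of $M_{osc}$ and $\chi_{osc}$ follow from \eqref{dS}. \QED

\begin{remark}\rm
Theorem \ref{smooth} and Lemma \ref{coef} contain Theorems 2.2 and 4.1 of \cite{cr}. The remainder in the former is $O(\hbar^{N+1-n}\beta^{3N/2+k(n)})$, for $\beta\le\hbar^{\varepsilon-2/3}$. Together with Corollary \ref{landau} and Theorem \ref{osc}, they also give Corollary 2.3, Propositions 3.4 and 3.6, and Theorem 3.7 of that paper. The definition of $M_{osc}$ in \cite{cr} includes an energy cut-off equal to $1$ near $\mu$. By \eqref{psi} and Proposition \ref{diff}(i), this changes $M_{osc}$ and its derivatives only by $O(\hbar^\infty)$.
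\end{remark}

\begin{remark}\rm
We have made two conventions of \cite{cr} explicit: $\beta$ is bounded below, and (H.5) covers all the periods in the support of $\rho_\tau$.

Some constants also differ from those printed in the arXiv version of \cite{cr}. Our coefficient \eqref{I2}, which produces $1/48\pi^2$ in Corollary \ref{landau}, agrees with \cite{cdv2}. It can be checked for $n=2$, $\|B\|=1$ and $V=1+\frac12\omega^2|q|^2$, where the explicit spectrum gives
\[
\Tr e^{-t\Hh}=e^{-t}(t\hbar\omega)^{-2}\Big(1-\frac{t^2\hbar^2}{24}(\kappa^2+2\omega^2)+O(\hbar^4)\Big).
\]
The leading terms of the response are printed in \cite{cr} with the opposite overall sign, which corresponds to the physical convention $M=-\partial_\kappa\Omega$. Finally, the factor $1/\hbar$ in $\chi_{osc}$ is absent there. It arises when $e^{iS_\gamma/\hbar}$ is differentiated in the expansion of $M_{osc}$.
\end{remark}

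\end{document}
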